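\documentclass[12pt,a4paper]{article}
\usepackage{amsmath,amssymb,amsthm,cite,hyperref}
\numberwithin{equation}{section}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{dfn}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}

\newcommand{\bbR}{\mathbb{R}}
\newcommand{\bbC}{\mathbb{C}}
\newcommand{\bbZ}{\mathbb{Z}}
\newcommand{\bbH}{\mathbb{H}}
\newcommand{\SL}{\mathrm{SL}_2(\bbZ)}
\newcommand{\cU}{\mathcal{U}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\nmax}{n_{\max}}
\newcommand{\vecz}{\boldsymbol{z}}

\title{The order of vanishing of Jacobi forms}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We prove that a non-zero holomorphic Jacobi form of weight $k$ and index
$m$ which vanishes to order $n$ along $z=0$ satisfies
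$n(n-1)\le(4k-2)m$. The bound is sharp and does not depend on the level.
For the full modular group we compute the dimension of the space of forms
of order at least $n$ when $n(n-1)<(4k-10)m$. For $15\le k\le m$ the
largest order that occurs is $2\sqrt{km}+O(\sqrt{m/k})$, and for every
fixed $k\ge2$ it grows like $\sqrt m$.
\end{abstract}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Introduction}
%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%

A Jacobi form of weight $k$ and index $m$ is a function $\varphi(\tau,z)$
that is modular in $\tau$ and quasi-periodic in $z$. In 1985, Eichler and
Zagier made its Taylor expansion at $z=0$ a basic tool of the theory
\cite{EZ}. The Taylor coefficients give rise to modular forms
$D_j\varphi$ of weight $k+j$. Since $\varphi$ has $2m$ zeros in a period
parallelogram, $D_0\varphi,\ldots,D_{2m}\varphi$ determine $\varphi$.
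To know how many of these are really needed, one has to find the largest
order $n$ to which a non-zero holomorphic Jacobi form can vanish along
$z=0$. The methods of \cite[\S\S9--10]{EZ} give two estimates. Counting
linear conditions produces forms with $n$ of size $\sqrt{km}$, while the
valence formula for the leading coefficient gives $3n^2\le4m(k+n)$. For
fixed weight and large index these are far apart.

The problem was later studied for congruence subgroups. Arakawa and
B\"ocherer treated index one \cite{AB}. B\"ocherer asked whether the last
operator $D_j$ can be dropped in higher index. Under hypotheses on the
weight, index and level, Das and Ramakrishnan removed one operator in
even weight \cite{DR}, and Das and Pal removed two in odd weight
\cite{DP}. We know of no earlier upper bound of the order $\sqrt m$, even
for the full modular group.

In this paper we determine the true size of $n$. We prove that
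\begin{align}\label{eq:main}
n(n-1)\le(4k-2)m
\end{align}
for every non-zero holomorphic Jacobi form, of any real weight, on any
subgroup of finite index and with any unitary multiplier
(Theorem~\ref{thm:bound}). In every index there is a form for which
equality holds.

The inequality comes from a differential equation. The case $n=0$ of
\eqref{eq:main} is the familiar bound $k\ge1/2$. It holds because
$\varphi$ can be expanded in theta series, which solve the heat equation
and transform unitarily in weight $1/2$. The heat operator does not
preserve the order of vanishing. It does so, however, once a Lam\'e
potential is added:
\begin{align}\label{eq:KZB0}
8\pi im\,\partial_\tau u
 =\partial_z^2u+n(n-1)\bigl(\partial_z^2\log\vartheta\bigr)u .
\end{align}
Here $\vartheta$ is the odd Jacobi theta function. A Jacobi form of order
$n$ can be expanded in solutions of \eqref{eq:KZB0}, and these transform
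unitarily in weight $\frac12+\frac{n(n-1)}{4m}$. We show that holomorphy
of $\varphi$ at the cusps is equivalent to boundedness of the
coefficients in this expansion. The coefficients then form a unitary
vector valued modular form, whose weight cannot be negative.

Besides Theorem~\ref{thm:bound}, our main results are
Theorems~\ref{thm:dim} and~\ref{thm:nmax}, which concern the full modular
group. The first gives the dimension of the space of forms of order at
least $n$ whenever $n(n-1)<(4k-10)m$. The second shows that the maximal
order satisfies
\begin{align}
\nmax(k,m)=2\sqrt{km}+O\bigl(\sqrt{m/k}\bigr)\qquad(15\le k\le m)
\end{align}
with an absolute implied constant. In particular, $\nmax$ is found up to
a bounded error when $k/m$ stays away from zero. For fixed $k\ge2$ and
$m\to\infty$, all limit points of $\nmax^2/m$ lie in the interval
$[4k-6,4k-2]$. We do not decide whether this ratio has a limit.

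As an application, we answer B\"ocherer's question for all levels at
once: every $D_j$ with $j(j-1)>(4k-2)m$ can be dropped
(Corollary~\ref{cor:Dj}). We also obtain versions of \eqref{eq:main} for
weak Jacobi forms and for lattice index, and we describe the modular
forms that occur as leading Taylor coefficients.

We close the introduction with some comments on the tools and on related
work.

Equation \eqref{eq:KZB0} is the Knizhnik--Zamolodchikov--Bernard (KZB)
heat equation for $\mathfrak{sl}_2$ on a torus with one marked point
\cite{Bernard}. Its modular invariance is due to Etingof and Kirillov
\cite{EK}. Felder, Stevens and Varchenko computed the action of the
modular group on its solutions \cite{FSV}, and their formula is the main
external result that we use. Invariant Hermitian forms in this setting
were studied by Kirillov \cite{Kirillov} and by Falceto and Gaw\k{e}dzki
\cite{FG}. We claim no novelty for unitarity itself, but we derive it
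from the formula of \cite{FSV}, because positivity is essential here.

The order of vanishing of a Jacobi form at the cusp is a different
quantity. It controls the convergence of formal Fourier--Jacobi series;
see \cite{AIP,Pollack}. Taylor expansions of Jacobi forms of lattice
index are studied in \cite{Zhu}.

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Jacobi forms and their Taylor coefficients}
%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%

We first fix notation and recall what we need from \cite{EZ}.

Let $\tau=x+iy$ lie in the upper half plane $\bbH$ and let $z\in\bbC$.
Put $q^a=e^{2\pi ia\tau}$ for $a\in\bbR$, $X=e^{\pi iz}$ and $\zeta=X^2$.
Let $M_j$ be the space of modular forms of weight $j$ on $\SL$. Our
conventions for special functions are listed in
Appendix~\ref{app:functions}. For real $k,m$ and
$\gamma=\left(\begin{smallmatrix}a&b\\c&d\end{smallmatrix}\right)\in\SL$
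we set
\begin{align}\label{eq:slash}
(\varphi|_{k,m}\gamma)(\tau,z)
=(c\tau+d)^{-k}\exp\Bigl(-\frac{2\pi imcz^2}{c\tau+d}\Bigr)
 \varphi\Bigl(\gamma\tau,\frac{z}{c\tau+d}\Bigr),
\end{align}
using the principal branch of the power. This is a group action up to
constants of modulus one.

\begin{dfn}\label{def:Jacobi}
Let $\Gamma\subset\SL$ be of finite index, $k\in\bbR$ and
$m\in\bbZ_{>0}$. A Jacobi form of weight $k$ and index $m$ on $\Gamma$
is a holomorphic function $\varphi$ on $\bbH\times\bbC$ such that:
\begin{enumerate}
\item[(i)] $\varphi(\tau,z+1)=\varphi(\tau,z)$ and
$\varphi(\tau,z+\tau)=q^{-m}\zeta^{-2m}\varphi(\tau,z)$.
\item[(ii)] For $\gamma\in\Gamma$ one has
$\varphi|_{k,m}\gamma=v(\gamma)\varphi$ with a constant $v(\gamma)$ of
modulus one.
\item[(iii)] For every $\gamma\in\SL$, the Fourier expansion
$\varphi|_{k,m}\gamma=\sum_{l,r}c_\gamma(l,r)q^l\zeta^r$ contains only
terms with $4ml\ge r^2$.
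\end{enumerate}
In (iii), $r$ is an integer and $l$ runs through an arithmetic
progression in $\bbR$.
\end{dfn}

For $\Gamma=\SL$, $k\in\bbZ$ and $v=1$, the space of these forms is
denoted by $J_{k,m}$. Replacing $4ml\ge r^2$ by $l\ge0$ gives the space
$\tilde J_{k,m}$ of weak Jacobi forms. Elements of both spaces have
parity $(-1)^k$ in $z$.

\begin{dfn}
Write $\varphi=\sum_{j\ge0}\chi_j(\tau)z^j$. The order of
$\varphi\ne0$ is the least $n$ for which $\chi_n$ is not identically
zero. We let $J_{k,m}[n]$ and $\tilde J_{k,m}[n]$ be the subspaces on
which $\chi_0=\cdots=\chi_{n-1}=0$.
\end{dfn}

The order is at most $2m$ \cite[Theorem 1.2]{EZ}. If
$\varphi\in\tilde J_{k,m}[n]$, then $\chi_n\in M_{k+n}$. For weak Jacobi
forms the filtration by order is completely known.

\begin{thm}[{Eichler and Zagier \cite[Theorems 9.3 and 9.4]{EZ}}]
\label{thm:EZ}
There are weak Jacobi forms $\phi_{0,1}$, $\phi_{-1,2}$, $\phi_{-2,1}$,
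of the indicated weights and indices and of orders $0,1,2$, such that
\begin{align}
\tilde J_{k,m}&=\bigoplus_{r=0}^{m}
 M_{k+2r}\,\phi_{-2,1}^{r}\phi_{0,1}^{m-r}&&(k\text{ even}),\\
\tilde J_{k,m}&=\bigoplus_{r=1}^{m-1}
 M_{k+2r-1}\,\phi_{-1,2}\,\phi_{-2,1}^{r-1}\phi_{0,1}^{m-1-r}
 &&(k\text{ odd}).
\end{align}
\end{thm}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Theta functions and the KZB heat equation}\label{sec:KZB}
%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%

Throughout this section we fix integers $n\ge1$ and $\kappa\ge2n$, and
we put
\begin{align}\label{eq:k0}
I=\{n,n+1,\ldots,\kappa-n\},\qquad k_0=\frac12+\frac{n(n-1)}{\kappa}.
\end{align}
We abbreviate $|_{k,\kappa/4}$ to $|_k$. Constants in this section may
depend on $n$ and $\kappa$. For Jacobi forms of index $m$ we shall take
$\kappa=4m$.

\subsection{Theta functions with prescribed zeros}

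In this subsection we find coordinates, valid near the cusp, on a space
of theta functions that vanish to order $n$.

\begin{dfn}\label{def:U}
For $\tau\in\bbH$, let $\cU_\tau$ be the space of entire functions $u(z)$
such that:
\begin{enumerate}
\item[(a)] $u(z+2)=u(z)$ and
$u(z+2\tau)=e^{-2\pi i\kappa(z+\tau)}u(z)$.
\item[(b)] $u(-z)=(-1)^nu(z)$.
\item[(c)] $u$ vanishes to order at least $n$ at each point of
$\bbZ+\bbZ\tau$.
\end{enumerate}
A section is a holomorphic function $\varphi(\tau,z)$ with
$\varphi(\tau,\cdot)\in\cU_\tau$ for all $\tau$.
\end{dfn}

We write the Fourier expansion of $u\in\cU_\tau$ as
\begin{align}\label{eq:ag}
u=\sum_{r\in\bbZ}a_r(u)X^r,\qquad a_r(u)=q^{r^2/4\kappa}g_r(u).
\end{align}
Conditions (a) and (b) amount to
\begin{align}\label{eq:gsym}
g_{r+2\kappa}=g_r,\qquad g_{-r}=(-1)^ng_r.
\end{align}
Thus the $g_r$ are the coefficients of the usual theta decomposition.
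Consider the operators
\begin{align}
(\Pi u)(z)=u(z+1),\qquad(\Lambda u)(z)=q^{\kappa/4}X^\kappa u(z+\tau).
\end{align}
They preserve (c), and
\begin{align}\label{eq:PiLambda}
g_r(\Pi u)=(-1)^rg_r(u),\qquad
g_r(\Lambda u)=g_{r-\kappa}(u)=(-1)^ng_{\kappa-r}(u).
\end{align}
Hence they preserve \eqref{eq:gsym} and are involutions of $\cU_\tau$.

\begin{lem}\label{lem:frame}
The space $\cU_\tau$ has dimension $|I|$. There are $y_0\ge1$ and $C>0$
such that the following hold for $y\ge y_0$.
\begin{enumerate}
\item[$(1)$] The map $u\mapsto(a_b(u))_{b\in I}$ is an isomorphism
$\cU_\tau\to\bbC^I$. Its inverse has the form
\begin{align}\label{eq:frame}
u=\sum_{b\in I}a_b(u)f_b(z,q),
\end{align}
where the $f_b$ are holomorphic on a neighborhood of
$\bbC\times\{|q|\le e^{-2\pi y_0}\}$.
\item[$(2)$] For all $u\in\cU_\tau$ and $r\in\bbZ$ one has
$|g_r(u)|\le C\max_{b\in I}|g_b(u)|$.
\end{enumerate}
\end{lem}

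\begin{proof}
The product
$\theta=(X-X^{-1})\prod_{j\ge1}(1-q^j\zeta)(1-q^j\zeta^{-1})$ is odd in
$z$, has simple zeros exactly on $\bbZ+\bbZ\tau$, and satisfies (a) with
$2$ in place of $\kappa$. Division by $\theta^n$ therefore identifies
$\cU_\tau$ with the space of even entire functions satisfying (a) with
$K=\kappa-2n$ in place of $\kappa$. A basis of the latter is $t_0=1$ if
$K=0$, and otherwise
\begin{align}
t_j=\sum_{s\equiv\pm j\ (\mathrm{mod}\ 2K)}q^{(s^2-j^2)/4K}X^s,
\qquad0\le j\le K.
\end{align}
Thus the functions $v_b=\theta^nt_{b-n}$, $b\in I$, form a basis of
$\cU_\tau$.

The exponents of $q$ in $t_j$ are non-negative integers, and they vanish
only for $s=\pm j$. Hence $v_b$ is holomorphic for $z\in\bbC$, $|q|<1$,
and at $q=0$ it equals $X^b$ plus lower powers of $X$. The matrix
$(a_r(v_b))_{r,b\in I}$ is therefore unitriangular at $q=0$ and has a
holomorphic inverse near $q=0$. This proves (1).

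By \eqref{eq:gsym} it suffices to prove (2) for $0\le r\le\kappa$. The
functions $a_r(f_b)$ are bounded for $y\ge y_0$, so \eqref{eq:frame}
gives
\begin{align}
|g_r(u)|\le C'\sum_{b\in I}|q|^{(b^2-r^2)/4\kappa}\,|g_b(u)|.
\end{align}
This settles $0\le r<n$. For $\kappa-n<r\le\kappa$, apply that case to
$\Lambda u$ and use \eqref{eq:PiLambda} together with $\kappa-I=I$. The
remaining values of $r$ lie in $I$.
\end{proof}

\subsection{Conformal blocks and unitarity}

In this subsection we construct a norm on $\cU_\tau$ that transforms in
weight $k_0$.

Let $V=\partial_z^2\log\vartheta$. This is an elliptic function of $z$
with periods $1$ and $\tau$. Let $\cB$ be the space of sections $u$ that
satisfy
\begin{align}\label{eq:KZB}
2\pi i\kappa\,\partial_\tau u=\partial_z^2u+n(n-1)Vu.
\end{align}
Its elements are called conformal blocks. Put
\begin{align}
Tu=u|_{k_0}\begin{pmatrix}1&1\\0&1\end{pmatrix},\qquad
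Su=u|_{k_0}\begin{pmatrix}0&-1\\1&0\end{pmatrix}.
\end{align}
By \eqref{eq:slash} and (b), $S^2$ is multiplication by
$\omega=(-1)^ne^{-\pi ik_0}$.

Let $\xi=e^{\pi i/\kappa}$ and
\begin{align}
W(X)=\prod_{j=0}^{n-1}(1-\xi^{2j}X^2)(1-\xi^{2j}X^{-2}).
\end{align}
The Macdonald polynomials $P_0,\ldots,P_{\kappa-2n}$ of type $A_1$ are
the monic polynomials with $\deg P_j=j$ such that the constant term of
\begin{align}
P_i(X+X^{-1})\,P_j(X+X^{-1})\,W(X)
\end{align}
vanishes for $i\ne j$.

\begin{thm}[{Felder, Stevens and Varchenko
\cite[Theorems 2.1, 3.3 and 6.1]{FSV}}]\label{thm:FSV}
The operators $S$ and $T$ preserve $\cB$. There is a basis
$(u_b)_{b\in I}$ of $\cB$ with $Tu_b=e^{\pi ib^2/2\kappa}u_b$ and
$Su_b=\sum_{a\in I}s_{ab}u_a$, where
\begin{align}\label{eq:Smatrix}
\begin{aligned}
s_{ab}&=\frac{e^{-\pi i/4}}{\sqrt{2\kappa}}\,
 \xi^{(n-1)(b-a)-n(n-1)/2}\,(\xi^{-a}-\xi^a)\\
&\qquad\times
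 \Bigl(\prod_{j=1}^{n-1}(\xi^{j-b}-\xi^{b-j})\Bigr)
 P_{b-n}(\xi^a+\xi^{-a}).
\end{aligned}
\end{align}
\end{thm}

The symbols $p,\lambda,q$ of \cite{FSV} are our $n-1,z,\xi$.

\begin{prop}\label{prop:unitary}
There is a positive definite Hermitian form on $\cB$ for which
$u\mapsto u|_{k_0}\gamma$ is unitary for every $\gamma\in\SL$.
\end{prop}

\begin{proof}
For $a\in\bbZ$ put $x_a=\xi^a+\xi^{-a}$. Then
$W(\xi^a)=\xi^{n(n-1)}\mu_a$ with
\begin{align}
\mu_a=\mu_{-a}=\prod_{j=0}^{n-1}
 4\sin\frac{\pi(a+j)}{\kappa}\sin\frac{\pi(a-j)}{\kappa}.
\end{align}
For $0\le a\le\kappa$, this number is positive if $a\in I$ and zero
otherwise. Let $f,g$ be polynomials of degree at most $\kappa-2n$. All
exponents of $X$ in $(fg)(X+X^{-1})W(X)$ are less than $2\kappa$ in
absolute value. Its constant term is thus its mean over the $2\kappa$-th
roots of unity, namely
\begin{align}
\frac{\xi^{n(n-1)}}{\kappa}\sum_{a\in I}\mu_af(x_a)g(x_a).
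\end{align}
The $x_a$ with $a\in I$ are $\kappa-2n+1$ distinct real numbers. So the
$P_j$ are the monic orthogonal polynomials of a positive measure on these
points, and in particular they are real. Normalizing the columns of
$(\sqrt{\mu_a}\,P_{b-n}(x_a))_{a,b\in I}$ gives a real orthogonal matrix
$U$. As $P_0=1$, we have $U_{an}\ne0$ for every $a\in I$.

The other factors in \eqref{eq:Smatrix} are non-zero and split into a
function of $a$ times a function of $b$. Hence $s=(s_{ab})=AUB$ with
invertible diagonal matrices $A,B$. Put $E=BA=\mathrm{diag}(e_a)$, so
that $BsB^{-1}=EU$. From $(EU)^2=\omega$ we get $EUE=\omega U^{\mathsf T}$.
In particular,
\begin{align}
e_ae_nU_{an}=\omega U_{na},\qquad e_ne_aU_{na}=\omega U_{an}.
\end{align}
Therefore $(e_ae_n)^2=\omega^2$ for all $a$. Taking $a=n$ gives
$|e_n|=1$, and then $|e_a|=1$ for all $a$. So $BsB^{-1}$ is unitary.

Declare the basis $(u_b/B_{bb})_{b\in I}$ to be orthonormal. In this basis
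the matrix of $S$ is $BsB^{-1}$, and that of $T$ is diagonal with entries
of modulus one. Up to a constant of modulus one, every operator
$|_{k_0}\gamma$ is a product of powers of $S$ and $T$.
\end{proof}

We fix such a form and denote its norm by $\|\cdot\|$.

\begin{lem}\label{lem:eval}
For each $\tau_0\in\bbH$, the map $\cB\to\cU_{\tau_0}$,
$u\mapsto u(\tau_0,\cdot)$, is an isomorphism.
\end{lem}

\begin{proof}
Suppose $u(\tau_0,\cdot)=0$. Differentiating \eqref{eq:KZB} repeatedly in
$\tau$ shows that $\partial_\tau^ju(\tau_0,\cdot)=0$ for all $j$. Hence
$u=0$. Both spaces have dimension $|I|$.
\end{proof}

Let $\|\cdot\|_\tau$ be the norm on $\cU_\tau$ that makes this
isomorphism an isometry. For a section $\varphi$ we write
$\|\varphi\|_\tau$ for $\|\varphi(\tau,\cdot)\|_\tau$. If $(u_i)$ is an
orthonormal basis of $\cB$, every section has a unique expansion
\begin{align}\label{eq:expansion}
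\varphi(\tau,z)=\sum_ih_i(\tau)u_i(\tau,z),\qquad
\|\varphi\|_\tau^2=\sum_i|h_i(\tau)|^2.
\end{align}
The $h_i$ are holomorphic, as one sees locally by evaluating at suitable
points $z$ and using Cramer's rule.

\begin{lem}\label{lem:transform}
Let $\varphi$ be a section, $k\in\bbR$ and $\gamma\in\SL$. Then
$\varphi|_k\gamma$ is a section, and
\begin{align}\label{eq:transform}
\bigl\|\varphi|_k\gamma\bigr\|_\tau
 =|c\tau+d|^{k_0-k}\,\|\varphi\|_{\gamma\tau}.
\end{align}
\end{lem}

\begin{proof}
We have
$\varphi|_k\gamma
=(c\tau+d)^{k_0-k}\sum_ih_i(\gamma\tau)\,(u_i|_{k_0}\gamma)$. By
Proposition~\ref{prop:unitary}, the $u_i|_{k_0}\gamma$ again form an
orthonormal basis of $\cB$.
\end{proof}

\subsection{Behavior at the cusp}

We next compare the expansion \eqref{eq:expansion} with the theta
decomposition. The point is that each coordinate $g_b$ with $b\in I$ can
be computed on a line along which the potential $V$ is exponentially
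small.

\begin{prop}\label{prop:cusp}
There is $C>0$ such that for $y\ge y_0$ and $u\in\cU_\tau$,
\begin{align}
C^{-1}\|u\|_\tau\le\max_{r\in\bbZ}|g_r(u)|\le C\|u\|_\tau.
\end{align}
\end{prop}

\begin{proof}
By Lemma~\ref{lem:eval} we may take $u$ to be the value at $\tau$ of a
non-zero element of $\cB$, which we also call $u$. Write $g_r(\tau)$ for
$g_r(u(\tau,\cdot))$ and put $G=(g_b)_{b\in I}$. By
Lemma~\ref{lem:frame}~(2), it is enough to bound $|G(\tau)|/\|u\|$ above
and below.

Each monomial $q^{r^2/4\kappa}X^r$ is annihilated by
$2\pi i\kappa\partial_\tau-\partial_z^2$. Taking the coefficient of $X^b$
in \eqref{eq:KZB}, we obtain for $b\in I$
\begin{align}\label{eq:gprime}
2\pi i\kappa\,g_b'(\tau)
=\frac{n(n-1)}{2}\int_{z_b}^{z_b+2}V\,q^{-b^2/4\kappa}X^{-b}u\,dz,
\qquad z_b=-\frac{iby}{\kappa}.
\end{align}
The path is horizontal. It avoids the poles of $V$ because
$1\le b\le\kappa-1$. On this path $|q^j\zeta|=|q|^{j-b/\kappa}$, so
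\eqref{eq:V} gives $V=O(e^{-2\pi y/\kappa})$. On the same path,
\begin{align}
\bigl|q^{-b^2/4\kappa}X^{-b}u\bigr|
\le\sum_{r\in\bbZ}|g_r(\tau)|\,e^{-\pi y(r-b)^2/2\kappa}
=O(|G(\tau)|),
\end{align}
again by Lemma~\ref{lem:frame}~(2). Hence
\begin{align}
|G'(\tau)|\le C'e^{-2\pi y/\kappa}|G(\tau)|\qquad(y\ge y_0).
\end{align}
The vector $G(\tau)$ is non-zero by Lemmas~\ref{lem:frame}
and~\ref{lem:eval}. Integrating the derivative of $\log|G|$ along a
vertical line shows that $\log|G(x+iy)|-\log|G(x+iy_0)|$ is bounded,
uniformly in $u$, $x$ and $y\ge y_0$.

For $0\le x\le1$, the ratio $|G(x+iy_0)|/\|u\|$ lies between two positive
constants by compactness. Since $T$ is unitary, the same constants work
for every $x$.
\end{proof}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Upper bound}
%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%

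\subsection{The main inequality}

In this subsection we prove \eqref{eq:main}. We begin with a vector
valued statement, which will also cover lattice index.

\begin{prop}\label{prop:max}
Let $n,\kappa,k_0$ be as in Section~\ref{sec:KZB}, let $k\in\bbR$, and
let $\Gamma\subset\SL$ be of finite index. Let
$\Phi=(\varphi_1,\ldots,\varphi_s)^{\mathsf T}$ be a non-zero vector of
sections such that:
\begin{enumerate}
\item[$(1)$] For $\gamma\in\Gamma$ one has
$\Phi|_k\gamma=\sigma(\gamma)\Phi$ with a constant unitary matrix
$\sigma(\gamma)$.
\item[$(2)$] For $\gamma\in\SL$, all $g_r(\varphi_j|_k\gamma)$ are bounded
as $y\to\infty$.
\end{enumerate}
Then $k\ge k_0$. If $k=k_0$, every $\varphi_j$ lies in $\cB$.
\end{prop}

\begin{proof}
Put $w=k-k_0$ and $F(\tau)=y^w\sum_j\|\varphi_j\|_\tau^2$. By
\eqref{eq:transform},
\begin{align}
F(\gamma\tau)=y^w\sum_j\bigl\|\varphi_j|_k\gamma\bigr\|_\tau^2
\qquad(\gamma\in\SL).
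\end{align}
So $F$ is $\Gamma$-invariant by (1). By (2) and
Proposition~\ref{prop:cusp}, $F(\gamma\tau)=O(y^w)$ as $y\to\infty$ for
each $\gamma\in\SL$. By \eqref{eq:expansion},
$F=y^w\sum_{i,j}|h_{ij}|^2$ with holomorphic functions $h_{ij}$.

Suppose $w<0$. Then $F$ tends to zero at every cusp, so it attains a
positive maximum at a point of $\bbH$. At that point
\begin{align}
\nabla^2\log F=-\frac{w}{y^2}+\nabla^2\log\sum_{i,j}|h_{ij}|^2>0,
\end{align}
because $\log\sum|h_{ij}|^2$ is subharmonic. This is impossible at a
maximum.

Suppose $w=0$. Away from the cusps and elliptic points, $F$ descends to a
bounded subharmonic function on a compact Riemann surface with finitely
many points removed. Such a function is constant. Then
$0=\nabla^2F=4\sum|h_{ij}'|^2$, so all $h_{ij}$ are constant.
\end{proof}

We can now prove the first main theorem.

\begin{thm}\label{thm:bound}
Let $\varphi\ne0$ be a Jacobi form of weight $k\in\bbR$ and index $m$ on
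a subgroup of finite index in $\SL$. If $\varphi$ has order $n\ge1$, then
\begin{align}
n(n-1)\le(4k-2)m.
\end{align}
Equality holds if and only if $\varphi(\tau,z)+(-1)^n\varphi(\tau,-z)$
solves \eqref{eq:KZB0}.
\end{thm}

\begin{proof}
The function $\varphi^+=\varphi(\tau,z)+(-1)^n\varphi(\tau,-z)$ satisfies
Definition~\ref{def:Jacobi} with the same data as $\varphi$, and its order
is again $n$. Put $\kappa=4m$. Then $\kappa\ge2n$, since $n\le2m$.
Condition (i) implies (a), and it carries the zero at the origin to all
points of $\bbZ+\bbZ\tau$. So $\varphi^+$ is a section.

Let $c_\gamma(l,r)$ be the Fourier coefficients of $\varphi^+|_k\gamma$.
The functions $g_b(\varphi^+|_k\gamma)$ with odd $b$ vanish, and
\begin{align}\label{eq:g2r}
g_{2r}(\varphi^+|_k\gamma)=\sum_lc_\gamma(l,r)\,q^{l-r^2/4m}.
\end{align}
This is bounded as $y\to\infty$ by (iii). Proposition~\ref{prop:max} gives
$k\ge\frac12+\frac{n(n-1)}{4m}$, and it gives $\varphi^+\in\cB$ in case of
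equality. Conversely, if $\varphi^+\in\cB$, then $\|\varphi^+\|_\tau$ is
constant. Applying \eqref{eq:transform} to an element of $\Gamma$ with
$c\ne0$ then gives $k=k_0$.
\end{proof}

\begin{rem}
The form $\vartheta^{2m}$ has weight $m$, index $m$ and order $2m$, so it
gives equality for every $m$. It belongs to $J_{m,m}$ when $4\mid m$.
Equality can also occur with $n<2m$. An example is the theta quark
$\vartheta(\tau,z)^2\vartheta(\tau,2z)/\eta(\tau)$ of \cite{GSZ}, which has
weight $1$, index $3$ and order $3$.
\end{rem}

\subsection{Applications}

For integral $k\ge2$, the modular form $D_j\varphi$ of \cite[\S3]{EZ} is a
non-zero multiple of $\chi_j$ plus a linear combination of derivatives of
the $\chi_i$ with $i<j$. Thus $D_n\varphi\ne0$ when $\varphi$ has order
$n$, and Theorem~\ref{thm:bound} gives the following.

\begin{cor}\label{cor:Dj}
Let $k\ge2$ be an integer. For any subgroup of finite index and any
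unitary multiplier, the operators $D_j$ with $j(j-1)\le(4k-2)m$ together
define an injective map on Jacobi forms of weight $k$ and index $m$.
\end{cor}

For even forms of weight $2$, for instance, about $\sqrt{3m/2}$ of the
$m+1$ operators $D_0,D_2,\ldots,D_{2m}$ suffice.

The freedom to use real weights gives a bound for weak Jacobi forms.

\begin{cor}
Let $\varphi=\sum c(l,r)q^l\zeta^r\in\tilde J_{k,m}$ be non-zero of order
$n\ge1$, and let $p$ be the largest value of $r^2-4ml$ with
$c(l,r)\ne0$. Then
\begin{align}
n(n-1)\le(4k-2)m+12p.
\end{align}
Equality holds for $\phi_{-2,1}^m$.
\end{cor}

\begin{proof}
The product $\eta^{6p/m}\varphi$ is a Jacobi form of weight $k+3p/m$ and
order $n$ in the sense of Definition~\ref{def:Jacobi}. For
$\phi_{-2,1}^m$ one has $(k,n,p)=(-2m,2m,m^2)$.
\end{proof}

Now let $L$ be an even positive definite lattice of rank $\ell$, with dual
lattice $L^*$. A Jacobi form of index $L$ is a function
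$\varphi(\tau,\vecz)$ on $\bbH\times(L\otimes\bbC)$ defined as in
Definition~\ref{def:Jacobi}, with three changes. In \eqref{eq:slash},
$mz^2$ is replaced by $(\vecz,\vecz)/2$. Condition (i) becomes
\begin{align}
\varphi(\tau,\vecz+\tau\lambda+\lambda')
=e^{-\pi i\tau(\lambda,\lambda)-2\pi i(\lambda,\vecz)}\varphi(\tau,\vecz)
\qquad(\lambda,\lambda'\in L).
\end{align}
In (iii), only terms $q^le^{2\pi i(\nu,\vecz)}$ with $2l\ge(\nu,\nu)$ are
allowed. The next result refines the singular weight bound $k\ge\ell/2$.

\begin{cor}
Let $\alpha\in L^*$ be primitive, and assume that
$\alpha^\vee=2\alpha/(\alpha,\alpha)$ lies in $L$. If a non-zero Jacobi
form of weight $k$ and index $L$ vanishes to order exactly $n\ge1$ along
$(\alpha,\vecz)=0$, then
\begin{align}
2k\ge\ell+n(n-1)(\alpha,\alpha).
\end{align}
\end{cor}

\begin{proof}
Put $\kappa=(\alpha^\vee,\alpha^\vee)/2=2/(\alpha,\alpha)\in\bbZ$ and
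$L_0=L\cap\alpha^\perp$. Write $\vecz=\vecz_0+z\alpha^\vee/2$ with
$\vecz_0\perp\alpha$, so that $z=(\alpha,\vecz)$. Expand the form in the
theta series of the cosets of $L_0$:
\begin{align}
\varphi(\tau,\vecz)=\sum_{\mu\in L_0^*/L_0}
 \varphi_\mu(\tau,z)\,\Theta_{L_0+\mu}(\tau,\vecz_0).
\end{align}
Quasi-periodicity under $\alpha^\vee$ gives (a) for each $\varphi_\mu$.
Since $(\alpha,L)=\bbZ$, the form $\varphi$ vanishes to order $n$ wherever
$z\in\bbZ+\bbZ\tau$. The theta series are linearly independent for each
$\tau$, so each $\varphi_\mu$ satisfies (c). The functions
$\varphi_\mu(\tau,z)+(-1)^n\varphi_\mu(\tau,-z)$ therefore satisfy
(a)--(c), and they are not all zero. A non-zero function satisfying (a)
has $2\kappa$ zeros modulo $2\bbZ+2\bbZ\tau$, so $\kappa\ge2n$.

The theta series transform under $\SL$ in weight $(\ell-1)/2$ by the
unitary Weil representation. This gives condition (1) of
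Proposition~\ref{prop:max} in weight $k-(\ell-1)/2$. For
$\nu=\mu+r\alpha/2$, the function $g_r(\varphi_\mu)$ is
$q^{-(\nu,\nu)/2}$ times the coefficient of $e^{2\pi i(\nu,\vecz)}$ in
$\varphi$, so it is bounded as $y\to\infty$. The same argument applies to
each $\varphi|\gamma$, whose components differ from the
$\varphi_\mu|\gamma$ by a constant unitary matrix. This gives condition
(2). Hence $k-(\ell-1)/2\ge k_0$, which is the claim.
\end{proof}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Dimensions and maximal order}
%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%

In this section we work on the full modular group. Let $k,m,n$ be
positive integers with $n\equiv k\pmod2$, and let $\delta\in\{0,1\}$ be
their common residue. Put
\begin{align}
R&=\{r\in\bbZ\mid n/2\le r\le m-\delta\},\qquad
w=k-\frac12-\frac{n(n-1)}{4m},\\
N(k,m,n)&=\sum_{r\in R}
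 \left(\dim M_{k+2r-\delta}-\Bigl\lceil\frac{r^2}{4m}\Bigr\rceil\right).
\label{eq:N}
\end{align}
By Theorem~\ref{thm:EZ},
\begin{align}\label{eq:weakdim}
\dim\tilde J_{k,m}[n]=\sum_{r\in R}\dim M_{k+2r-\delta}.
\end{align}

\subsection{Dimension formula}

The inequality in the next theorem is a count of polar terms, as in
\cite[\S\S9--10]{EZ}. The new part is that the count is exact.

\begin{thm}\label{thm:dim}
One has $\dim J_{k,m}[n]\ge N(k,m,n)$. If $n(n-1)<(4k-10)m$, that is, if
$w>2$, then
\begin{align}
\dim J_{k,m}[n]=N(k,m,n).
\end{align}
\end{thm}

\begin{proof}
If $R$ is empty, both sides vanish by \eqref{eq:weakdim}. Otherwise
$n\le2m$, and Section~\ref{sec:KZB} applies with $\kappa=4m$ and
$w=k-k_0$. Consider the linear map
\begin{align}\label{eq:polar}
\tilde J_{k,m}[n]\ni\sum c(l,r)q^l\zeta^r\ \longmapsto\
\bigl(c(l,r)\bigr)_{r\in R,\ 0\le l<r^2/4m}.
\end{align}
Its target has dimension $\sum_{r\in R}\lceil r^2/4m\rceil$. We show that
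its kernel is $J_{k,m}[n]$ and that it is surjective for $w>2$. By
\eqref{eq:weakdim}, this proves the theorem.

\emph{The kernel.} Let $\cU^0_\tau\subset\cU_\tau$ be the subspace fixed
by $\Pi$ and $\Lambda$. It consists of those elements that satisfy
Definition~\ref{def:Jacobi}~(i). By \eqref{eq:PiLambda}, in the
coordinates $(g_b)_{b\in I}$ of Lemma~\ref{lem:frame} it is given by
\begin{align}\label{eq:U0}
g_b=0\quad(b\text{ odd}),\qquad g_{4m-b}=(-1)^ng_b.
\end{align}
Hence the $g_{2r}$ with $r\in R$ are coordinates on $\cU^0_\tau$ for
$y\ge y_0$. For an element of the kernel of \eqref{eq:polar}, these
coordinates are bounded as $y\to\infty$. By Lemma~\ref{lem:frame}~(2), all
$g_r$ are then bounded, and this is condition (iii); see \eqref{eq:g2r}.
The opposite inclusion is clear.

\emph{A solution near the cusp.} Let values $c(l,r)$ be prescribed. For
$y>y_0$, let $\psi(\tau,\cdot)$ be the element of $\cU^0_\tau$ with
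\begin{align}
a_{2r}(\psi)=\sum_{0\le l<r^2/4m}c(l,r)q^l\qquad(r\in R).
\end{align}
By \eqref{eq:U0}, $a_{4m-2r}(\psi)=(-1)^nq^{m-r}a_{2r}(\psi)$, and the
other $a_b(\psi)$ with $b\in I$ are zero. So all $a_b(\psi)$ with $b\in I$
are polynomials in $q$. By \eqref{eq:frame}, $\psi$ is holomorphic in
$(z,q)$, including at $q=0$. By Lemma~\ref{lem:frame}~(2) and
Proposition~\ref{prop:cusp}, $\|\psi\|_\tau=O(|q|^{-m/4})$.

The operators $\Pi$ and $\Lambda$ commute with
$2\pi i\kappa\partial_\tau-\partial_z^2$, which acts by
$g_r\mapsto2\pi i\kappa g_r'$. They also commute with multiplication by the
elliptic function $V$. So they act on $\cB$, and by Lemma~\ref{lem:eval}
their fixed space $\cB^0$ maps isomorphically onto each $\cU^0_\tau$. The
operators \eqref{eq:slash} preserve condition (i), so $T$ preserves
$\cB^0$.

Choose an orthonormal basis $(u_i)$ of $\cB^0$ with
$Tu_i=e^{-2\pi i\beta_i}u_i$, $\beta_i\in\bbR$, and write
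$\psi=\sum_ih_iu_i$. Since $\psi$ is periodic in $\tau$, each $h_i$ is a
series in powers $q^a$ with $a\in\beta_i+\bbZ$. By the growth estimate,
only finitely many negative powers occur. Let $h_i^-$ be their sum, and put
$\psi^-=\sum_ih_i^-u_i$. This section is defined on all of $\bbH$ and is
invariant in weight $k$ under
$\Gamma_\infty=\{\pm\left(\begin{smallmatrix}1&*\\0&1\end{smallmatrix}\right)\}
\subset\SL$. Moreover, $\|\psi-\psi^-\|_\tau$ is bounded as $y\to\infty$.

\emph{The Poincar\'e series.} Assume $w>2$ and set
\begin{align}
\varphi=\sum_{\gamma\in\Gamma_\infty\backslash\SL}\psi^-|_k\gamma.
\end{align}
The function $\|\psi^-\|_\tau$ is bounded on every region $y\le Y$, and
$\mathrm{Im}\,\gamma\tau\le1/y$ when $c\ne0$. By \eqref{eq:transform}, the
terms with $c\ne0$ have norm $O(|c\tau+d|^{-w})$, uniformly for $y$ bounded
away from zero. As $w>2$, the series converges locally uniformly, and
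$\|\varphi-\psi^-\|_\tau$ is bounded for $y\ge1$. The sum $\varphi$ is a
section that satisfies (i) and is invariant under $\SL$ in weight $k$.

By Proposition~\ref{prop:cusp}, all $g_r(\varphi-\psi)$ are bounded as
$y\to\infty$. So the Fourier expansion of $\varphi-\psi$ contains only
terms with $4ml\ge r^2$. Since $\psi$ is holomorphic at $q=0$, it follows
that $\varphi\in\tilde J_{k,m}[n]$ and that $\varphi$ has the prescribed
image under \eqref{eq:polar}.
\end{proof}

The theorem tells us which leading Taylor coefficients occur.

\begin{cor}
Assume that $R$ is not empty and that $(n+1)(n+2)<(4k-10)m$. Then the
image of $J_{k,m}[n]$ under $\varphi\mapsto\chi_n$ consists of all
$f\in M_{k+n}$ that vanish at the cusp to order at least
$\lceil n/2\rceil^2/4m$.
\end{cor}

\begin{proof}
Put $r_0=\lceil n/2\rceil$. For $\varphi\in J_{k,m}[n]$ and $b\in I$ we
have $a_b(\varphi)=O(|q|^{r_0^2/4m})$. By \eqref{eq:frame}, the same
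estimate holds for $\chi_n$. So the image lies in the stated space, whose
dimension is $\max(0,\dim M_{k+n}-\lceil r_0^2/4m\rceil)$. The kernel of
the map is $J_{k,m}[n+2]$. By Theorem~\ref{thm:dim}, applied to $n$ and
$n+2$, the image has dimension $\dim M_{k+n}-\lceil r_0^2/4m\rceil$.
\end{proof}

\subsection{Maximal order}

It remains to estimate $N(k,m,n)$. The weight $w$, which came from the
heat equation, now reappears as an average.

\begin{lem}\label{lem:N}
Assume that $R$ is not empty. Then, for every $\varepsilon>0$,
\begin{align}
N(k,m,n)&>\frac{|R|(w-14)}{12},\label{eq:N1}\\
N(k,m,n)&=\frac{|R|(w-1)}{12}+O_\varepsilon(m^{1/2+\varepsilon}).
\label{eq:N2}
\end{align}
The implied constant does not depend on $k$ or $n$.
\end{lem}

\begin{proof}
The mean of $r^2$ over the integers $a\le r\le b$ is
$(a^2+ab+b^2)/3+(b-a)/6$. With $a=(n+\delta)/2$ and $b=m-\delta$, this
gives for either value of $\delta$
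\begin{align}\label{eq:mean}
\sum_{r\in R}\left(\frac{k+2r-\delta}{12}-\frac{r^2}{4m}\right)
=\frac{|R|\,w}{12}.
\end{align}
For even $j\ge0$, the difference $12\dim M_j-(j+5)$ equals
$7,-7,3,1,-1,-3$ when $j\equiv0,2,4,6,8,10\pmod{12}$, respectively. In
particular $\dim M_j\ge(j-2)/12$. Together with $\lceil t\rceil<t+1$ and
\eqref{eq:mean}, this proves \eqref{eq:N1}.

The six differences add up to zero. Writing $\{t\}$ for the fractional
part, we have $\lceil t\rceil=t+\{-t\}$. Therefore
\begin{align}\label{eq:saw}
N(k,m,n)=\frac{|R|(w-1)}{12}+O(1)
 -\sum_{r\in R}\left(\Bigl\{-\frac{r^2}{4m}\Bigr\}-\frac12\right).
\end{align}
By the inequalities of Koksma and Erd\H{o}s--Tur\'an
\cite[Chapter 2]{KN}, the last sum is
\begin{align}
\ll1+\sum_{h=1}^{m}\frac1h\,
 \Bigl|\sum_{r\in R}e^{2\pi ihr^2/4m}\Bigr|.
\end{align}
Let $d=\gcd(h,4m)$ and $c=4m/d$. The inner sum consists of at most $d$
complete Gauss sums modulo $c$, each of size at most $\sqrt{2c}$, and one
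incomplete Gauss sum. The latter is $O(\sqrt c\,\log2c)$ by completion.
Hence the inner sum is $O(\sqrt{md}\,\log4m)$. Finally,
\begin{align}
\sum_{h=1}^m\frac{\sqrt{\gcd(h,4m)}}{h}
\le(1+\log m)\sum_{d\mid4m}d^{-1/2}\ll_\varepsilon m^{\varepsilon/2}.
\end{align}
This proves \eqref{eq:N2}.
\end{proof}

If $J_{k,m}\ne0$, let $\nmax(k,m)$ be the largest order of a non-zero
element of $J_{k,m}$. Combining the upper and lower bounds gives our last
main theorem.

\begin{thm}\label{thm:nmax}
In each of the following ranges $J_{k,m}\ne0$, and the stated estimate
holds.
\begin{enumerate}
\item[$(1)$] If $15\le k\le m$, then
\begin{align}
\sqrt{(4k-58)m}-2<\nmax(k,m)\le\sqrt{(4k-2)m}+1.
\end{align}
In particular, $\nmax(k,m)=2\sqrt{km}+O(\sqrt{m/k})$.
\item[$(2)$] For every $\varepsilon>0$ there is $m_0$ such that, if
$m\ge m_0$ and $2\le k\le m/4$, then
\begin{align}
\sqrt{(4k-6)m}-m^\varepsilon\le\nmax(k,m)\le\sqrt{(4k-2)m}+1.
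\end{align}
\end{enumerate}
\end{thm}

\begin{proof}
The upper bounds follow from Theorem~\ref{thm:bound}, because
$(n-1)^2\le n(n-1)$ for $n\ge1$.

For (1), let $n$ be the largest integer with $n\equiv k\pmod2$ and
$n\le\sqrt{(4k-58)m}$. Then $1\le n<2m-14$, so $R$ is not empty, and
$w\ge14$. By \eqref{eq:N1} and Theorem~\ref{thm:dim}, $J_{k,m}[n]\ne0$.

For (2), we may assume $\varepsilon<1/2$. Put $A=\sqrt{(4k-6)m}$, so that
$\sqrt{2m}\le A\le m$. Choose $n\equiv k\pmod2$ with
$A-m^\varepsilon\le n<A-m^\varepsilon+2$. For large $m$ we have
$1\le n\le m$ and $A-n\ge m^\varepsilon/2$. Then $|R|\ge(m-1)/2$, and
\begin{align}
4m(w-1)=A^2-n(n-1)\ge A(A-n)\ge\tfrac12m^{1/2+\varepsilon}.
\end{align}
Apply \eqref{eq:N2} with $\varepsilon/2$ in place of $\varepsilon$. For
large $m$ the main term exceeds the error term. Hence $N(k,m,n)>0$ and
$J_{k,m}[n]\ne0$.
\end{proof}

\appendix
%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
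\section{Special functions}\label{app:functions}
%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%

We use the normalizations
\begin{align}
\eta(\tau)&=q^{1/24}\prod_{j\ge1}(1-q^j),\\
\vartheta(\tau,z)&=q^{1/8}(X-X^{-1})
 \prod_{j\ge1}(1-q^j)(1-q^j\zeta)(1-q^j\zeta^{-1}).
\end{align}
For real $t$, the power $\eta^t$ is defined through the logarithm of this
product. It has weight $t/2$ and a multiplier of modulus one. The function
$\vartheta$ differs from $\vartheta_1$ of \cite{FSV} by a constant factor.
Differentiating its logarithm twice gives
\begin{align}\label{eq:V}
V(\tau,z)=\partial_z^2\log\vartheta(\tau,z)
=4\pi^2\sum_{j\in\bbZ}\frac{q^j\zeta}{(1-q^j\zeta)^2}.
\end{align}
Each summand is unchanged when $q^j\zeta$ is replaced by its inverse.

\end{document}
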